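\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{invariant}{Invariant}

\title{Optimal Dynamic Conflict-Free Coloring of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a set of intervals is \emph{conflict-free} if every point covered by the intervals sees some color exactly once. For a static set, two colors and a dummy color always suffice. When intervals are inserted and deleted, there is a trade-off between the number of colors and the number of intervals that are recolored per update. In ISAAC'17, de Berg et al.\ gave an algorithm with $O(\log n)$ colors and $O(\log n)$ recolorings, and showed that $c$ colors force $\Omega(n^{1/(c+1)}/c)$ recolorings in the worst case.

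We determine the trade-off. For all $2\le c<n$, the optimal worst-case number of recolorings of a deterministic algorithm with $c$ colors is $\Theta(n^{1/\lfloor c/2\rfloor})$, with constants that do not depend on $c$.
\begin{itemize}
\item The upper bound comes from a weight-balanced tree that is repaired in only one place per operation. In particular, $O(\log n)$ colors can be maintained with $O(1)$ recolorings per update in the worst case.
\item The lower bound roughly doubles the previous exponent and removes the factor $c$. In particular, $O(1)$ recolorings require $\Omega(\log n)$ colors. It holds in the worst case even without deletions. With deletions, it also holds for the amortized number of recolorings, for all $c$ up to a constant times $\log n$.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background}

Conflict-free coloring was introduced by Even, Lotker, Ron, and Smorodinsky~\cite{ELRS03} as a model of frequency assignment. Each base station serves a region. A client can be served if one of the stations that reach it uses a frequency that none of the others that reach it use. The notion has since been studied for many kinds of regions; see the survey~\cite{Smo13}.

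We consider the case in which the regions are closed intervals on the real line. A \emph{$c$-coloring} of a finite set $S$ of intervals gives each interval a color in $\{0,1,\dots,c\}$. The color $0$ is the \emph{dummy color} and stands for a station that is switched off. The coloring is \emph{conflict-free} if for every point $x\in\bigcup S$, some non-dummy color appears on exactly one of the intervals that contain $x$.

The static problem is easy, since every set of intervals has a conflict-free $2$-coloring. Difficulties arise when the set changes. Online versions, in which objects only arrive, have been studied for intervals~\cite{ARS14} and for the dual problem of coloring points with respect to intervals~\cite{Chen07,BCOS10}.

\subsubsection{Dynamic conflict-free coloring}

In the \emph{fully dynamic} problem, $S$ is initially empty, each update inserts or deletes one interval, and at most $n$ intervals are present at any time. The coloring must be conflict-free after every update. A \emph{recoloring} is a change to the color of an interval that was already present; coloring a new interval is free.

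Some recoloring is unavoidable if $c<n$. Among $n$ intervals through a common point, either one has the dummy color or two have the same color, and all the other intervals can then be deleted.

De Berg, Leijsen, Markovic, van Renssen, Roeloffzen, and Woeginger~\cite{BLMRRW19} introduced this problem. (De Berg and Markovic~\cite{BM19} considered it for objects in the plane.) They gave an algorithm with $O(\log n)$ colors and $O(\log n)$ recolorings per update, and one with $O(1/\epsilon)$ colors and $O(n^\epsilon/\epsilon)$ recolorings. They also proved that an algorithm with $c$ colors and at most $r\ge1$ recolorings per insertion must have
\[
r>\frac{n^{1/(c+1)}}{8c}.
\]
Hence $O(1)$ recolorings require $\Omega(\log n/\log\log n)$ colors. They obtained sharper bounds in special cases, including a stronger lower bound for a restricted class of local algorithms, and $O(\log U)$ colors with $O(1)$ recolorings when all endpoints come from a fixed universe of size $U$. To our knowledge, the general bounds have not been improved. They leave a gap at each end of the trade-off.

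\begin{question}\label{q1}
How many colors are needed if every update may recolor only $O(1)$ intervals?
\end{question}

\begin{question}\label{q2}
For a fixed number of colors, what is the exponent of $n$ in the optimal number of recolorings? Does amortization lower it?
\end{question}

The lower bound of~\cite{BLMRRW19} does not address amortization. It uses only insertions, and in that case two colors can be maintained with few recolorings on average. An amortized bound of the same strength therefore has to exploit deletions.

\subsection{Our results}

Throughout the paper we write $h=\lfloor c/2\rfloor$, and all constants in asymptotic notation are absolute. Let $R(n,c)$ be the least $r$ for which a deterministic fully dynamic algorithm maintains a conflict-free $c$-coloring with at most $r$ recolorings in every update.

\begin{theorem}\label{thm:main}
For all $2\le c<n$, we have $R(n,c)=\Theta\bigl(n^{1/\lfloor c/2\rfloor}\bigr)$.
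\end{theorem}

This follows from Theorems~\ref{thm:upper} and~\ref{thm:ins} below, together with the observation above that $R(n,c)\ge1$.

\subsubsection{Upper bound}

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $h\ge1$, there is a deterministic fully dynamic algorithm that maintains a conflict-free $2h$-coloring with $O(n^{1/h})$ recolorings and $O(n^{1/h}\log^2 n)$ time per update, both in the worst case.
\end{theorem}

For $h=\lceil\log_2 n\rceil$ the number of recolorings is constant. In this case no bound on the number of intervals has to be known in advance.

\begin{corollary}\label{cor:const}
There is a deterministic fully dynamic algorithm that performs $O(1)$ recolorings per update in the worst case and uses $O(\log(|S|+2))$ colors, where $S$ is the current set of intervals.
\end{corollary}

\subsubsection{Lower bounds}

\begin{theorem}\label{thm:ins}
Let $h,r\ge1$. If a deterministic algorithm maintains a conflict-free $(2h+1)$-coloring under any $n$ insertions with at most $r$ recolorings per insertion, then $r>n^{1/h}/576$.
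\end{theorem}

Corollary~\ref{cor:const} and Theorem~\ref{thm:ins} show that the answer to Question~\ref{q1} is $\Theta(\log n)$, for every sufficiently large constant number of recolorings. The next theorem completes the answer to Question~\ref{q2}: the exponent is $1/\lfloor c/2\rfloor$, with or without amortization.

\begin{theorem}\label{thm:amort}
Let $h\ge1$ and $n\ge72^h$. For every deterministic fully dynamic algorithm that maintains a conflict-free $(2h+1)$-coloring, there is an infinite update sequence with at most $n$ intervals present at any time such that, for every $T$, the first $T$ updates cause at least $(T-n)\,n^{1/h}/432$ recolorings.
\end{theorem}

\paragraph{Remark.}
Both lower bounds also hold for randomized algorithms against an adversary that sees the colors. We make no claim about oblivious adversaries. If the dummy color is counted as an ordinary color, the lower bounds are unchanged and the algorithm uses $2h+1$ colors. We have not optimized the constants.

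\subsection{Technical overview}

\subsubsection{Overview of the algorithm}

Our coloring rule is that of~\cite{BLMRRW19}. The endpoints are the leaves of a tree of height at most $h$ and degree $\Theta(t)$, where $t\approx n^{1/h}$. Each interval is stored at the lowest common ancestor of its endpoints, and each level has its own two colors. Changing a node costs $O(t)$ recolorings. An ordinary B-tree may be rebalanced on every level in a single update, which costs a factor $h$. For $t=O(1)$ this factor is the entire cost.

We use a weight-balanced B-tree~\cite{AV03} in which each node counts the updates below it, and we repair only one node per operation. Search trees with constant worst-case rebalancing are known~\cite{LO88,Fle96,AT07}. The technique of counting recent updates and resetting a few counters per step goes back to~\cite{DS87,LO88}, and Solomon and Wein~\cite{SW20} used it to color dynamic graphs with $O(1)$ recolorings. These three papers reset the largest counter, which loses a logarithmic factor. We need degree $\Theta(t)$ on every level, including the lowest, and we have no level to spare. We therefore repair the \emph{lowest} node on the update path whose counter is large. A node then waits only while its descendants are being repaired, and their counters are too small to keep it waiting for long.

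\subsubsection{Overview of the lower bounds}

Call a color \emph{exposed} if some point lies in a single interval and that interval has this color. A new interval that covers many such points must avoid the color, unless the algorithm recolors many intervals. De Berg et al.~\cite{BLMRRW19} apply this in rounds. Each round gains one color, and it loses a factor $c$ by passing to the most popular color.

We instead track \emph{sets} of exposed colors, in the spirit of the lower bound for online coloring of trees~\cite{GL88}. If neighboring regions expose very different sets, then their union is already large. Otherwise many colors are popular at once, and we place a \emph{roof} of one or two intervals over some of the regions. Either way we gain two colors, and no factor depending on $c$ is lost.

For the amortized bound, the adversary rebuilds whatever the algorithm destroys and charges the rebuilding to the recolorings. Barba et al.~\cite{BCKLRRV19} argue in this way for coloring forests. The obstacle is that one recoloring may damage the construction on all $h$ levels, and charging it $h$ times would bring the factor $c$ back. We let the damage travel upward only until it meets a roof that can absorb it, so that each recoloring is charged once.

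\section{Algorithm}

This section proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:const}.

\begin{theorem}[Restatement of Theorem~\ref{thm:upper}]
For all $n\ge2$ and $h\ge1$, there is a deterministic fully dynamic algorithm that maintains a conflict-free $2h$-coloring with $O(n^{1/h})$ recolorings and $O(n^{1/h}\log^2 n)$ time per update, both in the worst case.
\end{theorem}

Let $t$ be the least multiple of $4$ with $t\ge\max\{60,n^{1/h}\}$, and let $H$ be the least positive integer with $t^H\ge n$. Then $t=O(n^{1/h})$ and $H\le h$.

\subsection{Partition of the endpoints}

We sort the endpoints by coordinate. At equal coordinates, left endpoints precede right endpoints, and the remaining ties are broken by insertion time. We put $t^H$ permanent sentinels at the front of the list, so its length is always between $t^H$ and $3t^H$.

The items of the list are the leaves of an ordered tree. All leaves are on level $0$ and the root is on level $H$. The nodes on levels $1,\dots,H-1$ are called \emph{inner} nodes. The \emph{weight} of a node is the number of leaves in its subtree. Initially the tree is the complete $t$-ary tree on the sentinels.

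A \emph{leaf operation} deletes a leaf, or inserts a leaf as a sibling of its predecessor in the list. Each inner node $v$ has a counter $d(v)$, equal to the number of leaf operations below $v$ since $v$ was created. An inner node $v$ on level $i$ is \emph{due} if $d(v)\ge t^i/4$. Algorithm~\ref{alg:tree} shows how the tree is maintained.

\begin{algorithm}[h]
\caption{Maintaining the tree}\label{alg:tree}
\begin{algorithmic}
\Procedure{LeafOperation}{$x$}
\State insert or delete the leaf $x$, and let $P$ be the set of its inner ancestors
\State increment $d(v)$ for every $v\in P$
\If{some node of $P$ is due}
  \State \Call{Repair}{the lowest due node of $P$}
\EndIf
\EndProcedure
\Procedure{Repair}{$v$}
\State let $i$ be the level of $v$, and let $v'$ be an adjacent sibling of $v$
\State scan the children of $v$ and $v'$ in order, closing a group whenever its weight reaches $t^i$
\State add any leftover children to the last closed group
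\State replace $v$ and $v'$ by one new node per group, each with counter $0$
\EndProcedure
\end{algorithmic}
\end{algorithm}

A repair does not change the set of leaves below any node that survives it. We maintain two invariants for every inner node $v$, where $i$ is the level of $v$.

\begin{invariant}\label{inv:birth}
When $v$ is created, its weight is in $[t^i,3t^i]$.
\end{invariant}

\begin{invariant}\label{inv:count}
At all times, $d(v)\le t^i/2$.
\end{invariant}

\begin{claim}\label{claim:shape}
As long as both invariants hold, every node on level $i$ has weight in $[t^i/2,\,7t^i/2]$, and every non-leaf node has between $2$ and $7t$ children. Moreover, a repair is well defined, creates at most $7$ nodes, and preserves both invariants.
\end{claim}

\begin{proof}
The weight bounds are clear for the leaves and the root. The weight of an inner node $v$ differs from its initial weight by at most $d(v)$, so the bounds hold for inner nodes too. Hence the number of children of a non-leaf node is between $t/7>2$ and $7t$.

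In a repair on level $i$, the sibling $v'$ therefore exists, and the total weight of $v$ and $v'$ is in $[t^i,7t^i]$. So between $1$ and $7$ groups are closed. Each child has weight at most $7t^{i-1}/2\le t^i$, so a group has weight less than $2t^i$ when it is closed. The leftover children have total weight less than $t^i$. Thus each new node has weight in $[t^i,3t^i]$, and its counter is $0$.
\end{proof}

\begin{lemma}\label{lem:tree}
Invariants~\ref{inv:birth} and~\ref{inv:count} always hold.
\end{lemma}

\begin{proof}
They hold initially. By Claim~\ref{claim:shape}, the first violation would have to be a leaf operation that raises the counter of some level-$i$ node $v$ above $t^i/2$. Consider the period from the creation of $v$ until just before this operation. Both invariants hold throughout the period, and it contains exactly $t^i/2$ leaf operations below $v$.

In each of the last $t^i/4$ of these operations, $v$ was due. The algorithm repaired the lowest due node on the path, and this was not $v$, because $v$ still exists. So at least $t^i/4$ repairs were performed at proper descendants of $v$.

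We now bound the number of such repairs from above. Fix a level $j$ with $1\le j<i$, and let $\Phi_j$ be the sum of the counters of the level-$j$ descendants of $v$. Each of these counters is at most $t^j/2$, which is at most the weight of its node. Hence $\Phi_j\le3t^i$ when $v$ is created. Each leaf operation below $v$ increases $\Phi_j$ by one. Each repair on level $j$ below $v$ destroys a due node, and so decreases $\Phi_j$ by at least $t^j/4$. Nothing else changes $\Phi_j$. Since $\Phi_j\ge0$, the number of repairs on level $j$ below $v$ during the period is at most
\[
\frac{3t^i+t^i/2}{t^j/4}=14\,t^{i-j}.
\]
The sum over all $j\ge1$ is at most $14t^i/(t-1)$. This is less than $t^i/4$ because $t\ge60$, a contradiction.
\end{proof}

\subsection{Coloring the intervals of a node}

The \emph{home} of an interval is the lowest common ancestor of its two endpoints. Let $S(v)$ be the set of intervals whose home is $v$. A \emph{chain} for $v$ is an inclusion-minimal subset of $S(v)$ that has the same union as $S(v)$.

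\begin{lemma}\label{lem:chain}
Let $I_1,\dots,I_m$ be a chain for $v$, sorted by left endpoint. Then $I_a\cap I_b=\emptyset$ whenever $b\ge a+2$, and $m\le14t$.
\end{lemma}

\begin{proof}
No interval of the chain contains another, so the right endpoints are also increasing. If $I_a$ met $I_b$ with $b\ge a+2$, then $I_{a+1}\subseteq I_a\cup I_b$, contrary to minimality. In particular, every point lies in at most two intervals of the chain.

An interval of $S(v)$ has its left endpoint below some child $u$ of $v$ and its right endpoint below a later child. It therefore contains the coordinate of the last leaf of $u$. There are at most $7t$ such coordinates, so $m\le14t$.
\end{proof}

Every non-leaf node $v$ keeps a chain. If $v$ is on level $i$, the intervals of its chain are colored alternately with $2i-1$ and $2i$. All other intervals of $S(v)$ get the dummy color.

To insert or delete an interval $I$, we perform the leaf operations for its two endpoints. Call a node \emph{affected} if it is the home of $I$, if it is created or destroyed by one of the at most two repairs, or if it is the parent of a repaired node. We compute a new chain for every affected node that exists after the update. All other nodes keep their chains.

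\subsection{Correctness}

Inserting or deleting a leaf does not change the lowest common ancestor of two other leaves. A repair can move the home of an interval only from $v$, $v'$ or their parent to a new node or that parent. Hence $S(u)$ is unchanged for every unaffected node $u$, and the stored chain of $u$ is still a chain.

Intervals with the same non-dummy color are disjoint. If they have the same home, this follows from Lemma~\ref{lem:chain}. Otherwise their homes are distinct nodes on the same level, so the right endpoint of one precedes the left endpoint of the other in the list. By the tie-breaking rule, the first of these endpoints has a strictly smaller coordinate.

Now let $x$ be a point of some interval, and let $v$ be the home of that interval. Then $x$ lies in an interval of the chain of $v$. This interval has a non-dummy color, and no other interval of that color contains $x$. Thus the coloring is conflict-free.

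\subsection{Analysis}

\paragraph{Number of colors.}
Each of the levels $1,\dots,H$ has two colors, for a total of $2H\le2h$.

\paragraph{Number of recolorings.}
A repair destroys two nodes, creates at most seven, and involves one parent. So an update affects at most $21$ nodes. An interval changes color only if it belongs to the old or the new chain of an affected node. By Lemma~\ref{lem:chain}, there are at most $21\cdot2\cdot14t=O(n^{1/h})$ such intervals.

\subsection{Time bound}

Building the initial tree takes $O(tn)$ time. We store the weight of each node, and we keep the list in a balanced search tree in order to find predecessors. A leaf operation then takes $O(t+\log n)$ time.

We also store each interval as the point (left endpoint, right endpoint) in a dynamic two-dimensional range tree. This structure supports insertions, deletions, and finding a point of smallest or largest coordinate in a query rectangle, each in $O(\log^2 n)$ worst-case time~\cite{WL85}.

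To compute a chain for $v$, consider each boundary between two consecutive children of $v$. The intervals of $S(v)$ with one endpoint on each side of the boundary are the points of a query rectangle. These intervals have a common point. So the one with the smallest left endpoint and the one with the largest right endpoint together cover all the others. In this way $O(t)$ queries yield $O(t)$ intervals with the same union as $S(v)$, and a sweep extracts a chain from them. The total time is $O(t\log^2 n)$ per update. This completes the proof of Theorem~\ref{thm:upper}.

\subsection{Adapting to the current number of intervals}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
We use global rebuilding~\cite{Ove83}. A phase that begins with $m$ intervals lasts for $\lfloor m/2\rfloor+1$ updates. At its start we create an empty copy of the structure with $n=2m+2$ and $t=60$. New intervals go into the new copy, and a deletion is performed in the copy that holds the interval. After each update we move two intervals, if any remain, from the old copy to the new one. The old copy is thus empty when the phase ends. Each update causes at most five operations on the copies, and hence $O(1)$ recolorings.

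Successive copies use odd and even non-dummy colors in turn. Their palettes are disjoint, so the combined coloring is conflict-free. Throughout the phase we have $m/2-1\le|S|\le2m+2$, and in particular $m+2\le2(|S|+2)$. Applying this also to the previous phase shows that both copies have capacity $O(|S|+2)$. They therefore use $O(\log(|S|+2))$ colors.
\end{proof}

\section{Lower bounds}

This section proves Theorems~\ref{thm:ins} and~\ref{thm:amort}. We reserve the word \emph{interval} for members of $S$. A \emph{segment} is a closed bounded portion of the line that we use for bookkeeping.

\begin{definition}
A color $x$ is \emph{exposed} in a segment $Q$ if some point lies in exactly one of the intervals contained in $Q$, and that interval has color $x$. A segment $Q$ is \emph{isolated} if every interval that meets $Q$ is contained in $Q$.
\end{definition}

In a conflict-free coloring, the dummy color is never exposed in an isolated segment. So an algorithm with $2h+1$ colors cannot allow an isolated segment with $2h+2$ exposed colors.

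\subsection{Roofs}

Fix an integer $s\ge1$. Suppose that we have $12s$ segments, each with $m$ exposed colors, and we want a larger segment with $m+2$ exposed colors. If the union of the color sets is too small, the following lemma tells us where to insert intervals.

\begin{lemma}\label{lem:plan}
Let $X_1,\dots,X_{12s}$ be sets of size $m$ whose union has at most $m+1$ elements. Then there are $g\in\{1,2\}$, a set $F$ of size $m+2-g$, and adjacent disjoint ranges of indices $J_1<\dots<J_{g+1}$ with the following property. For every $x\in F$ and every $a\le g+1$, at least $s$ indices $j\in J_a$ satisfy $x\in X_j$.
\end{lemma}

\begin{proof}
Let $U$ be a set of size $m+1$ that contains all the $X_j$. Each $X_j$ omits exactly one element of $U$. Split the indices into six consecutive parts of size $2s$, and let $F_a$ be the set of elements that lie in at least $s$ sets of part $a$. An element of $U\setminus F_a$ is omitted by more than half of the sets of that part, so there is at most one such element. Thus $|F_a|\ge m$.

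If $|F_1\cup F_2\cup F_3|=m$, then $F_1=F_2=F_3$. We take $g=2$ and $F=F_1$, and we let $J_1,J_2,J_3$ be the first three parts. The case $|F_4\cup F_5\cup F_6|=m$ is the same with the last three parts. Otherwise both unions equal $U$. We then take $g=1$ and $F=U$, and we let $J_1$ and $J_2$ be the first and the second half of the indices.
\end{proof}

We call $(F,J_1,\dots,J_{g+1})$ a \emph{plan}.

\begin{definition}\label{def:roof}
Let $Q_1,\dots,Q_{12s}$ be pairwise disjoint segments, from left to right, inside a segment $Q$. A \emph{roof} in $Q$ for a given plan consists of $g$ intervals $I_1,\dots,I_g\subseteq Q$ with the following properties.
\begin{enumerate}
\item $I_a$ properly contains $Q_j$ for all $j\in J_a$, and is disjoint from all other $Q_j$.
\item Every other interval contained in $Q$ is either contained in some $Q_j$ or disjoint from all of them.
\item Each $I_a$ has a point that lies in no other interval contained in $Q$.
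\item If $g=2$, some point lies in $I_1$ and $I_2$ and in no other interval contained in $Q$.
\end{enumerate}
The roof is \emph{supported} if for every $x\in F$ and every $a\le g+1$, the color $x$ is exposed in some $Q_j$ with $j\in J_a$.
\end{definition}

As a base case, suppose that $Q$ contains exactly two intervals, which overlap and are not nested. We regard them as a supported roof with $g=2$ and $F=\emptyset$, and call it a \emph{base roof}.

\begin{lemma}\label{lem:roof}
If a roof in $Q$ is supported, then the colors in $F$ and the colors of the roof intervals are exposed in $Q$. If in addition $Q$ is isolated and the coloring is conflict-free, then these $|F|+g$ colors are distinct.
\end{lemma}

\begin{proof}
The colors of the roof intervals are exposed by property~3. A color $x\in F$ is exposed in some $Q_j$ with $j\in J_{g+1}$. By properties~1 and~2, every interval that is contained in $Q$ and meets this $Q_j$ is contained in $Q_j$. So $x$ is exposed in $Q$.

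Now suppose that $Q$ is isolated and the coloring is conflict-free. Let $x\in F$ and $a\le g$. The color $x$ is exposed in some $Q_j$ with $j\in J_a$. Hence some point lies in exactly two intervals of $S$, namely $I_a$ and an interval of color $x$. So the color of $I_a$ is not $x$. If $g=2$, property~4 shows in the same way that $I_1$ and $I_2$ have different colors.
\end{proof}

\subsection{Worst-case bound for insertions}

\begin{theorem}[Restatement of Theorem~\ref{thm:ins}]
Let $h,r\ge1$. If a deterministic algorithm maintains a conflict-free $(2h+1)$-coloring under any $n$ insertions with at most $r$ recolorings per insertion, then $r>n^{1/h}/576$.
\end{theorem}

\begin{proof}
Let $s=4r$ and $b_k=(48s)^{h-k}$. A \emph{$k$-block} is a segment whose endpoints lie in no interval and in which at least $2k+2$ colors are exposed. Every block is isolated. We insert intervals in rounds $0,\dots,h$ so that there are $b_k$ pairwise disjoint $k$-blocks at the end of round $k$.

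In round $0$ we insert base roofs in the interiors of $b_0$ disjoint segments. By Lemma~\ref{lem:roof}, these segments are $0$-blocks when the round ends.

At the start of round $k\ge1$, choose $2k$ exposed colors in each of the $b_{k-1}$ blocks. Split the blocks into $4b_k$ groups of $12s$ consecutive blocks. Every endpoint of a block has a neighborhood that meets no interval. We can therefore enclose the groups in pairwise disjoint segments that extend slightly beyond their outermost blocks and whose endpoints lie in no interval.

Call a group \emph{rich} if the union of its chosen color sets has at least $2k+2$ elements. The segment of a rich group is already a $k$-block. So if at least $b_k$ groups are rich, the round ends with no insertions.

Otherwise, select $2b_k$ groups that are not rich. For each of them, take a plan from Lemma~\ref{lem:plan} with $m=2k$ and insert a roof for this plan in the interior of the segment of the group. To satisfy Definition~\ref{def:roof}, we place the endpoints of the roof intervals in the empty neighborhoods just outside the blocks. If $g=2$, the two intervals overlap just to the right of the last block of $J_1$.

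The round has at most $4b_k$ insertions, and hence at most $4rb_k=sb_k$ recolorings. So at most $b_k$ of the selected groups have recolored intervals in $s$ or more of their blocks. In each of the remaining groups, of which there are at least $b_k$, the roof is supported at the end of the round. By Lemma~\ref{lem:roof}, the segments of these groups are $k$-blocks.

After round $h$ there is an $h$-block, which is impossible with $2h+1$ colors. The construction uses at most $2b_0+4\sum_{k\ge1}b_k\le3(192r)^h$ insertions. Therefore $n<3(192r)^h\le(576r)^h$.
\end{proof}

\subsection{Amortized bound}

\begin{theorem}[Restatement of Theorem~\ref{thm:amort}]
Let $h\ge1$ and $n\ge72^h$. For every deterministic fully dynamic algorithm that maintains a conflict-free $(2h+1)$-coloring, there is an infinite update sequence with at most $n$ intervals present at any time such that, for every $T$, the first $T$ updates cause at least $(T-n)\,n^{1/h}/432$ recolorings.
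\end{theorem}

\subsubsection{The adversary}

Let $s=\lfloor n^{1/h}/36\rfloor\ge2$. Take a complete $12s$-ary tree of height $h$, and let $N$ be its number of nodes. Then
\[
2N\le3(12s)^h\le(36s)^h\le n.
\]
Give every node $v$ a segment $Q(v)$, so that the segments of its children are pairwise disjoint and lie from left to right in the interior of $Q(v)$.

At any time, a node is either \emph{bare} or owns a roof in $Q(v)$. The roof of a leaf is a base roof. The roof of any other node is placed over the segments of its children, with its endpoints in the gaps beside those segments. If $g=2$, the two intervals overlap in the gap between $J_1$ and $J_2$. There are no other intervals, so at most $2N\le n$ intervals are ever present. The intervals contained in $Q(v)$ are exactly those owned by $v$ and its descendants. Thus properties 1--4 of Definition~\ref{def:roof} hold for as long as a roof exists. We call $v$ isolated if $Q(v)$ is isolated.

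Each roof has a \emph{damage counter}, and the roof is \emph{worn} if the counter is at least $s$. A node of height $k$ may carry a \emph{label}, which is a set of $2k+2$ colors. Initially all nodes are bare and unlabeled.

The adversary repeats the procedure \textsc{Step} of Algorithm~\ref{alg:adv}. Whenever the algorithm recolors an interval owned by a node $v$, the adversary calls \textsc{Erase}$(v)$. This call changes only the adversary's own records.

\begin{algorithm}[h]
\caption{The adversary}\label{alg:adv}
\begin{algorithmic}
\Procedure{Step}{}
\State let $v$ be an isolated unlabeled node of minimum height, and let $k$ be its height
\If{$v$ has a roof that is not worn}
  \State label $v$ with the set $F$ of its plan together with the colors of its roof intervals
\ElsIf{$v$ has a worn roof}
  \State delete the roof intervals and make $v$ bare
\ElsIf{$v$ is a leaf}
  \State give $v$ a base roof with damage $0$, and insert its intervals
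\ElsIf{the labels of the children of $v$ contain at least $2k+2$ colors in total}
  \State label $v$ with any $2k+2$ of these colors
\Else
  \State compute a plan by applying Lemma~\ref{lem:plan} to the labels of the children
  \State give $v$ a roof for this plan with damage $0$, and then insert its intervals
\EndIf
\EndProcedure
\Procedure{Erase}{$v$}
\If{$v$ has a label}
  \State remove the label of $v$
  \If{$v$ has a bare parent $p$}
    \State \Call{Erase}{$p$}
  \ElsIf{$v$ has a parent $p$ with a roof}
    \State increment the damage counter of that roof
    \If{the counter now equals $s$}
      \State \Call{Erase}{$p$}
    \EndIf
  \EndIf
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

In the last two cases of \textsc{Step}, the node $v$ is bare and isolated, so its children are isolated too. By the choice of $v$, they all have labels.

\subsubsection{Correctness}

\begin{lemma}\label{lem:labels}
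Between any two steps, the following statements hold for every node $v$.
\begin{enumerate}
\item If $v$ has a roof that is not worn, then the roof is supported.
\item If $v$ has a label, then every color of the label is exposed in $Q(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the time and use induction on the height of $v$.

The first statement is trivial for a leaf. Otherwise, let $x\in F$ and $a\le g+1$. When the plan was computed, at least $s$ children in $J_a$ had $x$ in their labels. Since then, every removal of a child's label has incremented the damage counter, and the counter is less than $s$. So one of these children has kept its label. By induction, $x$ is exposed in the segment of that child.

For the second statement, note that steps are applied only to unlabeled nodes. So $v$ has neither gained nor lost a roof since it received its current label.

Suppose that $v$ is bare. No child has lost its label since $v$ was labeled, as this would have erased the label of $v$. So every color of the label of $v$ is in the label of a child, and by induction it is exposed in the segment of that child. Since $v$ owns no interval, the color is also exposed in $Q(v)$.

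Suppose that $v$ has a roof. The roof is not worn, and its intervals have not been recolored since $v$ was labeled, because either event would have erased the label. The label thus consists of $F$ and the current colors of the roof intervals. By the first statement and Lemma~\ref{lem:roof}, these colors are exposed in $Q(v)$.
\end{proof}

In the first case of \textsc{Step}, the segment $Q(v)$ is isolated and the roof is supported. By Lemma~\ref{lem:roof}, the new label has $|F|+g=2k+2$ distinct colors, as required.

\begin{lemma}\label{lem:forever}
The adversary performs infinitely many updates.
\end{lemma}

\begin{proof}
The root is always isolated. If it had a label, then by Lemma~\ref{lem:labels} there would be $2h+2$ colors exposed in an isolated segment, which is impossible. So the root is never labeled, and \textsc{Step} always finds a node. A step that performs no update adds one label and causes no recoloring, so it removes no label. Hence there are at most $N$ such steps in a row.
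\end{proof}

\subsubsection{Bounding the number of updates}

Suppose that the first $T$ updates cause $\rho$ recolorings, and that $W$ roofs become worn as a result.

\begin{lemma}\label{lem:charge}
$W\le\rho/(s-1)$.
\end{lemma}

\begin{proof}
Call an increment of a damage counter \emph{early} if the new value is less than $s$. Each recoloring starts one sequence of calls to \textsc{Erase}, which moves up a path of the tree. An early increment ends the sequence. So there are at most $\rho$ early increments in total. Every worn roof has received $s-1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amort}]
By Lemma~\ref{lem:forever}, the update sequence is infinite. Only worn roofs are deleted, and a node receives a new roof only when it is bare. So during the first $T$ updates, at most $W$ roofs are deleted and at most $N+W$ are inserted. Each roof has at most two intervals. By Lemma~\ref{lem:charge},
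\[
T\le2N+4W\le n+\frac{4\rho}{s-1}.
\]
Since $s\ge2$, we have $s-1\ge(s+1)/3>n^{1/h}/108$. It follows that $\rho\ge(T-n)\,n^{1/h}/432$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS14}
M.~A. Abam, M.~J. Rezaei Seraji, and M.~Shadravan.
Online conflict-free coloring of intervals.
\emph{Scientia Iranica}, 21(6), 2014.

\bibitem{AT07}
A.~Andersson and M.~Thorup.
Dynamic ordered sets with exponential search trees.
\emph{Journal of the ACM}, 54(3), 2007.

\bibitem{AV03}
L.~Arge and J.~S. Vitter.
Optimal external memory interval management.
\emph{SIAM Journal on Computing}, 32(6), 2003.

\bibitem{BCOS10}
A.~Bar-Noy, P.~Cheilaris, S.~Olonetsky, and S.~Smorodinsky.
Online conflict-free colouring for hypergraphs.
\emph{Combinatorics, Probability and Computing}, 19(4), 2010.

\bibitem{BCKLRRV19}
L.~Barba, J.~Cardinal, M.~Korman, S.~Langerman, A.~van Renssen, M.~Roeloffzen, and S.~Verdonschot.
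Dynamic graph coloring.
\emph{Algorithmica}, 81(4), 2019.

\bibitem{BLMRRW19}
M.~de Berg, T.~Leijsen, A.~Markovic, A.~van Renssen, M.~Roeloffzen, and G.~Woeginger.
Fully-dynamic and kinetic conflict-free coloring of intervals with respect to points.
\emph{International Journal of Computational Geometry \& Applications}, 29(1), 2019. Preliminary version in ISAAC'17.

\bibitem{BM19}
M.~de Berg and A.~Markovic.
Dynamic conflict-free colorings in the plane.
\emph{Computational Geometry}, 78, 2019.

\bibitem{Chen07}
K.~Chen, A.~Fiat, H.~Kaplan, M.~Levy, J.~Matou\v{s}ek, E.~Mossel, J.~Pach, M.~Sharir, S.~Smorodinsky, U.~Wagner, and E.~Welzl.
Online conflict-free coloring for intervals.
\emph{SIAM Journal on Computing}, 36(5), 2007.

\bibitem{DS87}
P.~Dietz and D.~Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proceedings of STOC}, 1987.

\bibitem{ELRS03}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
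Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks.
\emph{SIAM Journal on Computing}, 33(1), 2003.

\bibitem{Fle96}
R.~Fleischer.
A simple balanced search tree with $O(1)$ worst-case update time.
\emph{International Journal of Foundations of Computer Science}, 7(2), 1996.

\bibitem{GL88}
A.~Gy\'arf\'as and J.~Lehel.
On-line and first fit colorings of graphs.
\emph{Journal of Graph Theory}, 12(2), 1988.

\bibitem{LO88}
C.~Levcopoulos and M.~H. Overmars.
A balanced search tree with $O(1)$ worst-case update time.
\emph{Acta Informatica}, 26(3), 1988.

\bibitem{Ove83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
Lecture Notes in Computer Science 156, Springer, 1983.

\bibitem{Smo13}
S.~Smorodinsky.
Conflict-free coloring and its applications.
In \emph{Geometry: Intuitive, Discrete, and Convex}, Springer, 2013.

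\bibitem{SW20}
S.~Solomon and N.~Wein.
Improved dynamic graph coloring.
\emph{ACM Transactions on Algorithms}, 16(3), 2020.

\bibitem{WL85}
D.~E. Willard and G.~S. Lueker.
Adding range restriction capability to dynamic data structures.
\emph{Journal of the ACM}, 32(3), 1985.

\end{thebibliography}

\end{document}
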